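\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\Lmu}{\mathcal L\mu}
\newcommand{\U}{\mathsf U}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\stto}{\xrightarrow{\ \mathrm{st}\ }}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{oproblem}{Open problem}
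\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the CLT for CMJ processes]{A short proof of the central limit theorem
for supercritical Crump--Mode--Jagers processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\cZ_t^\varphi)_{t\ge0}$ be a supercritical Crump--Mode--Jagers process counted with a random
characteristic $\varphi$. Iksanov, Kolesko and Meiners [\emph{Ann.\ Probab.}\ 52, 1538--1606, 2024]
showed that, after subtraction of a random exponential polynomial and rescaling, $\cZ_t^\varphi$
converges stably to a normal variable with random variance. We give a short proof of their theorem
under the same assumptions. It covers the lattice and non-lattice cases and roots of any
multiplicity on the critical line. One telescoping identity reduces the problem to a centered
characteristic, and one Lindeberg replacement, performed generation by generation, gives the limit.
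The proof needs neither a law of large numbers for the branching process nor a martingale central
limit theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a general (Crump--Mode--Jagers) branching process, individuals give birth at the ages specified
by independent copies of a point process $\xi$. Each individual also carries a score, or
characteristic, $\varphi$, which is a random function of its age and may depend on its reproduction.
The total score at time $t$ is denoted by $\cZ_t^\varphi$. The number of births up to time $t$ and
the number of individuals alive at time $t$ are both of this form; see \cite{Jagers}.

In the supercritical case, $e^{-\alpha t}\cZ_t^\varphi$ converges to a multiple of a martingale
limit $W$, where $\alpha$ is the Malthusian parameter. This law of large numbers was proved by
Nerman \cite{Nerman} and, in the lattice case, by Gatzouras \cite{Gatzouras}. Fluctuation results in
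various settings were obtained by Jagers and Nerman \cite{JN84}, Janson and Neininger \cite{JN08},
Charmoy, Croydon and Hambly \cite{CCH} and Janson \cite{Janson}. The general theorem is due to
Iksanov, Kolesko and Meiners \cite[Theorem 2.15]{IKM}.

Their proof represents the terms of the asymptotic expansion by matrix-valued characteristics and
splits the remainder into two further branching processes. Each of these is treated by the
martingale central limit theorem \cite{HH} along an enumeration of the individuals, a technique that
goes back to Asmussen and Keiding \cite{AK}. The conditional variances are controlled by the law of
large numbers, which has to be extended when there are roots on the critical line. The method has
been adapted to multi-type Galton--Watson processes \cite{KSH} and to characteristics that depend on
descendants \cite{BC}. The law of large numbers is also a prerequisite for the recent multi-type
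theorem of Kolesko, Ko{\l}odziejska and Meiners \cite{KKM}. For branching Markov processes, Cloez and
Zalduendo \cite{CZ} use Stein's method instead, under a fourth moment assumption.

Here we prove the theorem of \cite{IKM} in two steps. First, let $h$ be the mean of $\cZ^\varphi$
minus those terms of its expansion that grow faster than $e^{\alpha t/2}$ at an exponential rate,
and let $H_\Lambda$ be the random counterpart of these terms. Then
\begin{equation}\label{eq:intro}
\cZ_t^\varphi=H_\Lambda(t)+h(t)+\cZ_t^\chi,\qquad\text{where }\chi=\varphi+h*\xi-h
\text{ is centered.}
\end{equation}
Second, we keep the contributions to $\cZ_t^\chi$ of the generations before the $n$th, and replace
that of each subtree rooted in generation $n$ by a Gaussian variable with the same variance. Passing
from $n$ to $n+1$ preserves the first two conditional moments, so the errors are of higher order and
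can be summed. For fixed $n$ and large $t$, the Gaussian variables have total variance proportional
to $\sum_{|u|=n}e^{-\alpha S(u)}$, where $S(u)$ is the birth time of $u$. This sum tends to $W$. Thus
only the asymptotics of a deterministic variance function are needed, and renewal theory supplies
them.

Several ingredients are borrowed. The telescoping cancellation is that of \cite[Lemma 6.4]{IKM},
where it is applied to a slowly growing mean once the leading terms have been removed; we apply it
directly to $h$. The characteristic $\varphi+h*\xi$ appears in the variance formula of \cite{IKM},
and the series for the martingale limits in Section \ref{sec:mart} are scalar versions of those in
\cite[Section 5]{IKM}. The replacement method is Lindeberg's \cite{Lindeberg}; see \cite{Dvoretzky}
for dependent summands. Recursive comparison with normal variables of matching variance also
underlies the contraction method used in \cite{JN08}. Our contribution is the direct derivation of
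\eqref{eq:intro} and the generationwise argument of Proposition \ref{prop:clt}. No result of
\cite{IKM} is used. Apart from basic probability theory, we rely only on the two classical renewal
facts stated in Section \ref{sec:renewal}.

\subsection*{Organization of the paper}
Section \ref{sec:setup} contains the model, the assumptions and the theorem. Section \ref{sec:prelim}
collects preliminaries, and Section \ref{sec:mart} constructs the martingale limits. The theorem is
proved in Section \ref{sec:proof}. Section \ref{sec:disc} comments on the scope of the argument, and
the appendix contains an elementary fact about exponential polynomials.

\section{Setup and main result}\label{sec:setup}

\subsection{The general branching process counted with a random characteristic}

Let $\xi=\sum_{j=1}^N\delta_{X_j}$ be a point process on $[0,\infty)$, where $N=\infty$ is allowed.
Let $\varphi=(\varphi(x))_{x\in\R}$ be a real-valued process with c\`adl\`ag paths on the same
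probability space, the \emph{life space}. It need not vanish for $x<0$. Each
$u\in\bigcup_{n\ge0}\N^n$ has a life, that is, an independent copy of this space, and quantities
derived from that life carry the index $u$. We write $|u|=n$ for $u\in\N^n$. The $\sigma$-field
generated by all lives is $\F$, and $\F_n$ is generated by the lives of the $u$ with $|u|<n$.

Birth times are given by $S(\varnothing)=0$ and $S(uj)=S(u)+X_{u,j}$, with $X_{u,j}=\infty$ for
$j>N_u$. Individuals with $S(u)=\infty$ are omitted from all sums. We study
\[
\cZ_t^\varphi:=\sum_u\varphi_u(t-S(u)).
\]
Under the assumptions below, this series converges unconditionally in $L^1$; see Section
\ref{sec:mean}. We use the same notation for auxiliary characteristics, which may be complex-valued.
For a function $f$ and a measure $\nu$, put $f*\nu(x):=\int f(x-y)\,\nu(\dd y)$.

\subsection{Assumptions}

Let $\mu:=\E[\xi]$ and $\Lmu(z):=\int e^{-zy}\,\mu(\dd y)$. If $\mu$ is concentrated on a lattice
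$c\Z$, we normalize the maximal such $c$ to be $1$, and let $\G:=\Z$ with counting measure $\ell$.
Otherwise $\G:=\R$ and $\ell$ is Lebesgue measure. From now on, all times and ages lie in $\G$.
Continuity statements are void in the lattice case.

\begin{itemize}
\item[(A1)] There is $\alpha>0$ with $\Lmu(\alpha)=1$ and
$\beta:=\int ye^{-\alpha y}\,\mu(\dd y)\in(0,\infty)$.
\item[(A2)] $\Lmu(\vartheta)<\infty$ for some $\vartheta\in(0,\alpha/2)$.
\end{itemize}
Let $\Lambda$ and $\partial\Lambda$ be the sets of roots of $\Lmu(\lambda)=1$ with
$\Real\lambda>\alpha/2$ and $\Real\lambda=\alpha/2$, respectively. In the lattice case only roots
with $\Imag\lambda\in(-\pi,\pi]$ are included. Let $k(\lambda)$ be the multiplicity of $\lambda$. Put
$k^*:=\max_{\lambda\in\partial\Lambda}k(\lambda)$, or $k^*:=\frac12$ if $\partial\Lambda$ is empty.
\begin{itemize}
\item[(A3)] $\Xi:=\sum_{j=1}^N(1+X_j)^{k^*-1/2}e^{-\alpha X_j/2}$ belongs to $L^2$.
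\item[(A4)] $\varphi(x)\in L^1$ for all $x$, and $e^{-\alpha x}\E[\varphi(x)]$ is directly Riemann
integrable.
\item[(A5)] $\varphi(x)\in L^2$ for all $x$, and $e^{-\alpha x}\Var[\varphi(x)]$ is directly Riemann
integrable.
\item[(A6)] Every point has a neighborhood $I$ such that $(\varphi(x)^2)_{x\in I}$ is uniformly
integrable.
\item[(A7)] $\Lambda\cup\partial\Lambda$ is finite.
\end{itemize}
These are the assumptions of \cite{IKM}, with (A3) written in an equivalent form. They are in force
throughout.

\subsection{Main result}

For $s\ge0$, let $\cC_s:=\{uj:S(u)\le s<S(uj)<\infty\}$ be the coming generation. For
$\lambda\in\Lambda$ and $0\le j<k(\lambda)$, Nerman's martingales are
\[
W_s^{(j)}(\lambda):=\sum_{u\in\cC_s}(-S(u))^je^{-\lambda S(u)},\qquad s\ge0.
\]
Lemma \ref{lem:mart} shows that they have limits $W^{(j)}(\lambda)$ in $L^2$. We put
$W:=W^{(0)}(\alpha)$.

As in \cite{IKM}, the theorem presupposes an expansion of the mean $m(t):=\E[\cZ_t^\varphi]$, namely
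\begin{equation}\label{eq:mean}
m(t)=\1_{\{t\ge0\}}\big(P(t)+Q(t)\big)+r(t),\qquad |r(t)|\le\frac{Ce^{\alpha t/2}}{1+t^2},
\qquad t\in\G,
\end{equation}
where, for some $a_{\lambda,l}\in\C$,
\[
P(t):=\sum_{\lambda\in\Lambda}\sum_{l<k(\lambda)}a_{\lambda,l}t^le^{\lambda t},\qquad
Q(t):=\sum_{\lambda\in\partial\Lambda}\sum_{l<k(\lambda)}a_{\lambda,l}t^le^{\lambda t}.
\]
Define $h:=m-P$ and $H:=H_\Lambda+Q$, where
\[
H_\Lambda(t):=\sum_{\lambda\in\Lambda}e^{\lambda t}\sum_{l<k(\lambda)}a_{\lambda,l}
\sum_{j=0}^l\binom lj t^j\,W^{(l-j)}(\lambda).
\]
For $\lambda\in\partial\Lambda$ and $l\ge0$, let
\[
R_{\lambda,l}:=\sum_{l\le j<k(\lambda)}a_{\lambda,j}\binom jl\sum_{i=1}^N(-X_i)^{j-l}e^{-\lambda X_i},
\qquad
\rho_l^2:=\sum_{\lambda\in\partial\Lambda}\Var[R_{\lambda,l}].
\]
Here $\Var[Y]=\E|Y-\E Y|^2$, and the variances are finite because $|R_{\lambda,l}|\le C\Xi$. Let $d$
be the largest $l$ with $\rho_l^2>0$, and $d:=-1$ if there is none. Finally, set
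\[
a_t^2:=\begin{cases}
\displaystyle\sigma^2:=\int\Var[\varphi(x)+h*\xi(x)]\,e^{-\alpha x}\,\ell(\dd x)&\text{if }d=-1,\\[2ex]
\dfrac{\rho_d^2}{2d+1}\,t^{2d+1}&\text{if }d\ge0.
\end{cases}
\]
We write $Y_t\stto Y$ (stable convergence) if $(Y_t,X)\to(Y,X)$ in distribution for every
$\F$-measurable random variable $X$. Throughout, $\cN$ is a standard normal variable independent of
$\F$.

\begin{theorem}[{\cite[Theorem 2.15]{IKM}}]\label{thm:main}
Assume \textup{(A1)--(A7)} and \eqref{eq:mean}. If $d=-1$, then $\sigma^2<\infty$. Moreover:
\begin{itemize}
\item[(i)] If $d=-1$ and $\sigma=0$, then $H_\Lambda+h$ is a c\`adl\`ag modification of
$(\cZ_t^\varphi)_{t\in\G}$. For $t\ge0$ it equals $H(t)+r(t)$.
\item[(ii)] In all other cases,
\[
a_t^{-1}e^{-\alpha t/2}\big(\cZ_t^\varphi-H(t)\big)\stto\sqrt{W/\beta}\;\cN
\qquad\text{as }t\to\infty,\ t\in\G.
\]
\end{itemize}
\end{theorem}

\begin{remark}
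In \cite{IKM}, $d$ is called $n$, and for $d\ge0$ a constant is added to $a_t^2$, which does not
affect (ii). Part (i) is stated there with $H+r$, and has to be read for $t\ge0$. Indeed, for
$\xi=2\delta_1$ and $\varphi=\1_{[0,1)}$ we have $H(t)+r(t)=2^t$, while $\cZ_{-1}^\varphi=0$. The
expression $H_\Lambda+h$ is valid at all times.
\end{remark}

\section{Preliminaries for the proof}\label{sec:prelim}

The letter $C$ denotes finite constants that may change from line to line.

\subsection{Renewal theory}\label{sec:renewal}

By induction, $\E\sum_{|u|=n}\delta_{S(u)}=\mu^{*n}$. In particular,
\begin{equation}\label{eq:gen}
\E\sum_{|u|=n}e^{-\theta S(u)}=\Lmu(\theta)^n,
\end{equation}
where $\Lmu(\theta)$ is finite for $\theta\ge\vartheta$ and less than $1$ for $\theta>\alpha$. The
measure $\U(\dd y):=e^{-\alpha y}\sum_{n\ge0}\mu^{*n}(\dd y)$ is the renewal measure of the
probability distribution $e^{-\alpha y}\mu(\dd y)$, which has mean $\beta$. For measurable $f\ge0$,
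\begin{equation}\label{eq:m21}
\E\sum_ue^{-\alpha S(u)}f(t-S(u))=f*\U(t).
\end{equation}
Let $I_k:=[k,k+1)\cap\G$ and $\|f\|:=\sum_{k\in\Z}\sup_{I_k}|f|$. This norm is finite for directly
Riemann integrable $f$. We use two standard facts \cite[Section XI.1]{Feller}.
\begin{itemize}
\item[(R1)] $\sup_y\U([y,y+1])<\infty$. Consequently, $\sup_t|f|*\U(t)\le C\|f\|$.
\item[(R2)] (Key renewal theorem.) If $\|f\|<\infty$ and $f$ is continuous almost everywhere, then
$f*\U(t)\to\beta^{-1}\int f\,\dd\ell$ as $t\to\infty$, $t\in\G$.
\end{itemize}
Usually (R2) is stated for $f$ supported on a half-line. The general case follows by truncating $f$
and applying (R1).

\begin{lemma}\label{lem:osc}
Let $p\in\N_0$ and $\eta\in\R$, with $|\eta|<2\pi$ in the lattice case. Then, as $t\to\infty$,
\[
\frac1{t^{p+1}}\int_{[0,t]}(t-y)^pe^{-\ii\eta y}\,\U(\dd y)\to\frac{\1_{\{\eta=0\}}}{\beta(p+1)}.
\]
\end{lemma}

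\begin{proof}
Applying (R2) to $e^{\ii\eta x}\1_{(-1,0]}(x)$ gives
$\int_{I_k}e^{-\ii\eta y}\,(\U-\ell/\beta)(\dd y)\to0$ as $k\to\infty$. Summing over $k$, we get
$F(s):=\int_{[0,s]}e^{-\ii\eta y}\,\U(\dd y)=\1_{\{\eta=0\}}s/\beta+o(s)$, which is the case $p=0$.
For $p\ge1$, the integral in question equals $p\int_0^t(t-s)^{p-1}F(s)\,\dd s$ by Fubini's theorem,
and the claim follows.
\end{proof}

\subsection{Orthogonality and the mean}\label{sec:mean}

Let $\chi$ be a \emph{centered} characteristic, that is, $\E[\chi(x)]=0$ for all $x$. Put
\begin{equation}\label{eq:v}
v(t):=\E\sum_u|\chi_u(t-S(u))|^2=\sum_{n\ge0}\E[|\chi|^2]*\mu^{*n}(t),
\end{equation}
and suppose that $v(t)<\infty$. If $u\ne w$ and $|w|\le|u|$, then the life of $u$ is independent of
the triple formed by $S(u)$, $S(w)$ and the life of $w$. Hence the variables $\chi_u(t-S(u))$ are
orthogonal. Therefore $\cZ_t^\chi$ converges unconditionally in $L^2$, and
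\begin{equation}\label{eq:orth}
\E[\cZ_t^\chi]=0,\qquad\E|\cZ_t^\chi|^2=v(t).
\end{equation}

By (A5), \eqref{eq:m21} and (R1), this applies to $\varphi-\E[\varphi]$ for every $t$. In the same
way, (A4) gives $\sum_n|\E[\varphi]|*\mu^{*n}(t)<\infty$. Thus $\cZ_t^\varphi$ converges
unconditionally in $L^1$ and $m=\sum_n\E[\varphi]*\mu^{*n}$. It follows that
\begin{equation}\label{eq:mren}
m=\E[\varphi]+m*\mu,\qquad
\E\sum_{|u|=n}|m(t-S(u))|\le\sum_{j\ge n}|\E[\varphi]|*\mu^{*j}(t)\xrightarrow[n\to\infty]{}0.
\end{equation}
By (A6), $f(x):=e^{-\alpha x}\E[\varphi(x)]$ is c\`adl\`ag. The function
$x\mapsto\sup_{|z-x|\le1}|f(z)|$ has norm at most $3\|f\|$. So $m(t)=e^{\alpha t}f*\U(t)$ is
c\`adl\`ag by dominated convergence.

\subsection{Telescoping}

Let $f:\G\to\C$ be measurable and such that
\begin{equation}\label{eq:tame}
\sup_{x\le T}e^{-\alpha x/2}|f(x)|<\infty\qquad\text{for every }T.
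\end{equation}
Define the characteristic $\nabla f:=f*\xi-f$, so that
$(\nabla f)_u(t-S(u))=\sum_jf(t-S(uj))-f(t-S(u))$. If we sum this over the individuals of the first
$n$ generations, or over those born by time $s\ge0$, all intermediate terms cancel:
\begin{align}
\sum_{|u|<n}(\nabla f)_u(t-S(u))&=\sum_{|u|=n}f(t-S(u))-f(t),\label{eq:tel1}\\
\sum_{S(u)\le s}(\nabla f)_u(t-S(u))&=\sum_{u\in\cC_s}f(t-S(u))-f(t).\label{eq:tel2}
\end{align}
The rearrangements are legitimate. Indeed, by \eqref{eq:gen} and \eqref{eq:tame}, the sum of
$|f(t-S(u))|$ over any one generation has finite mean, and the expected number of births by time $s$
is at most $e^{\alpha s}\U([0,s])<\infty$.

\section{Nerman's martingales}\label{sec:mart}

The limits $W^{(j)}(\lambda)$ can also be reached along generations.

\begin{lemma}\label{lem:mart}
Let $\lambda\in\Lambda$, $0\le j<k(\lambda)$ and $p(x):=x^je^{\lambda x}$. Then $p*\mu=p$. Further,
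$W_s^{(j)}(\lambda)$ as $s\to\infty$ and $\sum_{|u|=n}p(-S(u))$ as $n\to\infty$ converge in $L^2$ to
the same limit $W^{(j)}(\lambda)$.
\end{lemma}

\begin{proof}
Since $\Lmu-1$ has a zero of order greater than $j$ at $\lambda$,
\[
p*\mu(x)=\partial_z^j\big(e^{zx}\Lmu(z)\big)\big|_{z=\lambda}=p(x).
\]
So $\nabla p$ is centered. Fix $\gamma\in(\alpha/2,\Real\lambda)$. For $x\le0$ we have
$|p(x)|\le Ce^{\gamma x}$, and hence $|\nabla p(x)|\le Ce^{\gamma x}(1+\Xi)$. As $\Lmu(2\gamma)<1$,
(A3) and \eqref{eq:gen} give $\E\sum_u|(\nabla p)_u(-S(u))|^2<\infty$. By \eqref{eq:tel1} and
\eqref{eq:tel2} with $t=0$, the two sums in the lemma differ from $p(0)+\cZ_0^{\nabla p}$ by the
parts of the series $\cZ_0^{\nabla p}$ with $S(u)>s$ and with $|u|\ge n$, respectively. Both parts
are orthogonal series, and their second moments tend to $0$ by dominated convergence.
\end{proof}

Expanding $(t-S(u))^l$ by the binomial theorem, we conclude that, in $L^2$ as $n\to\infty$,
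\begin{equation}\label{eq:Plimit}
\sum_{|u|=n}P(t-S(u))\to H_\Lambda(t).
\end{equation}
The case $\lambda=\alpha$ of the lemma says that Biggins' martingale
$M_n:=\sum_{|u|=n}e^{-\alpha S(u)}$ converges to $W$ in $L^2$.

\section{Proof of the main result}\label{sec:proof}

In Section \ref{sec:clt} we prove a limit theorem for centered characteristics, with an arbitrary
normalization. In Section \ref{sec:chi} we establish \eqref{eq:intro} and describe the
characteristic $\chi$. Section \ref{sec:end} checks that the limit theorem applies to it.

\subsection{Centered characteristics}\label{sec:clt}

Let $G(z):=|z|^2\min(1,|z|)$. For each $c>0$ there is a $C$ with $G(c(z+z'))\le C(G(z)+G(z'))$ for
all $z,z'\in\C$.

\begin{proposition}\label{prop:clt}
Let $\chi$ be a real-valued centered characteristic such that the function $v$ in \eqref{eq:v} is
finite. Let $b_t>0$, $t\ge1$, be such that, as $t\to\infty$,
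\begin{itemize}
\item[(a)] $v(t-y)/b_t^2\to e^{-\alpha y}$ for each $y\ge0$, and $v(t-y)/b_t^2\le Ce^{-\alpha y}$ for
all $y\ge0$, $t\ge1$;
\item[(b)] $L_t:=\E\sum_uG\big(\chi_u(t-S(u))/b_t\big)\to0$.
\end{itemize}
Then $\cZ_t^\chi/b_t\stto\sqrt W\cN$.
\end{proposition}

\begin{proof}
Fix $\theta\in\R$. Constants may depend on $\theta$, but not on $t$ or $n$. Put
\[
D_u:=\frac{\theta\,\chi_u(t-S(u))}{b_t},\qquad V_u:=\frac{\theta^2\,v(t-S(u))}{2b_t^2},\qquad
V_u':=\sum_jV_{uj},
\]
with $D_u=V_u=0$ if $u$ is never born, and
\[
\Phi_n:=\exp\Big(\ii\sum_{|u|<n}D_u-\sum_{|u|=n}V_u\Big).
\]
The factor $e^{-V_u}$ is the characteristic function of the Gaussian variable that stands in for the
subtree of $u$. By \eqref{eq:v}, we have $v=\E[\chi^2]+v*\mu$. So for $|u|=n$,
\begin{equation}\label{eq:match}
\E[D_u\mid\F_n]=0,\qquad\E\big[\tfrac12D_u^2+V_u'\mid\F_n\big]=V_u.
\end{equation}
Also by \eqref{eq:v},
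\begin{equation}\label{eq:tail}
\E\sum_{|u|=n}V_u=\tfrac12\,\E\sum_{|u|\ge n}D_u^2.
\end{equation}

\emph{Step 1: one generation.} For $x\in\R$ and $y\ge0$,
\begin{equation}\label{eq:taylor}
\big|e^{\ii x-y}-\big(1+\ii x-\tfrac12x^2-y\big)\big|\le G(x)+|x|y+y^2,
\end{equation}
because the difference equals
$(e^{\ii x}-1-\ii x+\frac12x^2)-(e^{\ii x}-1)y+e^{\ii x}(e^{-y}-1+y)$. Given $\F_n$, the pairs
$(D_u,V_u')$ with $|u|=n$ are independent. Using $|\prod z_u-\prod z_u'|\le\sum|z_u-z_u'|$ for
numbers in the closed unit disc, we obtain
\begin{align*}
\big|\E[\Phi_{n+1}\mid\F_n]-\Phi_n\big|
&\le\sum_{|u|=n}\big|\E[e^{\ii D_u-V_u'}\mid\F_n]-e^{-V_u}\big|\\
&\le\sum_{|u|=n}\E\big[G(D_u)+|D_u|V_u'+(V_u')^2+V_u^2\mid\F_n\big].
\end{align*}
For an infinite generation, the first inequality follows from the one for finite subsets by bounded
convergence. The second holds since, by \eqref{eq:match} and \eqref{eq:taylor}, both terms of the
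difference equal $1-V_u$ up to the displayed errors.

\emph{Step 2: summing the errors.} By (a), $V_u\le Ce^{-\alpha S(u)}$ and
$V_u'\le Ce^{-\alpha S(u)}\Xi_u$. With $\kappa:=\Lmu(2\alpha)<1$, (A3) and \eqref{eq:gen} give
\[
\E\sum_{|u|\ge n}\big((V_u')^2+V_u^2\big)\le C\kappa^n.
\]
Since $\E\sum_uD_u^2=\theta^2v(t)/b_t^2\le C$, the Cauchy--Schwarz inequality then yields
$\E\sum_{|u|\ge n}|D_u|V_u'\le C\kappa^{n/2}$. For fixed $t$, \eqref{eq:tail} shows that
$\Phi_n\to e^{\ii\theta\cZ_t^\chi/b_t}$ in probability as $n\to\infty$. Summing Step 1 over the
generations $n,n+1,\ldots$, we find that for every $\F_n$-measurable $Y$ with $|Y|\le1$,
\begin{equation}\label{eq:swap}
\big|\E\big[Ye^{\ii\theta\cZ_t^\chi/b_t}\big]-\E[Y\Phi_n]\big|\le C\big(L_t+\kappa^{n/2}\big).
\end{equation}

\emph{Step 3: the limit.} Now fix $n$ and let $t\to\infty$. By (a) and dominated convergence,
$\sum_{|u|=n}V_u\to\theta^2M_n/2$ in $L^1$. By orthogonality, \eqref{eq:tail} and $\E[M_n]=1$,
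\[
\E\Big(\sum_{|u|<n}D_u\Big)^2=2V_\varnothing-2\,\E\sum_{|u|=n}V_u\to\theta^2-\theta^2=0.
\]
Hence $\Phi_n\to e^{-\theta^2M_n/2}$ in probability. Let $Y$ be bounded and $\F_{n_0}$-measurable for
some $n_0$. Letting first $t\to\infty$ and then $n\to\infty$ in \eqref{eq:swap}, and using (b) and
$M_n\to W$, we get
\[
\E\big[Ye^{\ii\theta\cZ_t^\chi/b_t}\big]\to\E\big[Ye^{-\theta^2W/2}\big]
=\E\big[Ye^{\ii\theta\sqrt W\cN}\big].
\]
Such $Y$ are dense in $L^1(\F)$, so this holds for all bounded $\F$-measurable $Y$. Taking
$Y=e^{\ii\eta X}$ and applying L\'evy's continuity theorem finishes the proof.
\end{proof}

\subsection{Reduction to a centered characteristic}\label{sec:chi}

By \eqref{eq:mean},
\begin{equation}\label{eq:h}
h=\1_{[0,\infty)}Q+g,\qquad\text{where }g:=r-\1_{(-\infty,0)}P\text{ satisfies }
|g(x)|\le\frac{Ce^{\alpha x/2}}{1+x^2}.
\end{equation}
In particular, $h$ satisfies \eqref{eq:tame}. The function $h=m-P$ is c\`adl\`ag, and it is real by
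Lemma \ref{lem:real}. From \eqref{eq:mren} and $P*\mu=P$ we get $h=\E[\varphi]+h*\mu$. Therefore
\[
\chi:=\varphi+\nabla h=\varphi+h*\xi-h
\]
is a real-valued centered characteristic. By dominated convergence, its paths are almost surely
c\`adl\`ag. Let
\[
q(x):=e^{-\alpha x}\E[\chi(x)^2]=e^{-\alpha x}\Var[\varphi(x)+h*\xi(x)],
\]
so that $v(t)=e^{\alpha t}\,q*\U(t)$ by \eqref{eq:m21}. The contribution of the critical line to
$\chi$ is described by
\[
A(x):=\1_{\{x\ge0\}}\sum_{\lambda\in\partial\Lambda}\sum_{l=0}^d
\big(R_{\lambda,l}-\E[R_{\lambda,l}]\big)\,x^le^{\ii x\Imag\lambda}.
\]
Note that $A=0$ if $d=-1$. In all cases there is an $R\in L^2$ such that
\begin{equation}\label{eq:A}
|A(x)|\le\1_{\{x\ge0\}}\,t^dR\qquad\text{for }x\le t,\ t\ge1.
\end{equation}

\begin{lemma}\label{lem:AB}
Put $B(x):=e^{-\alpha x/2}\chi(x)-A(x)$. Then $\|\E[|B|^2]\|<\infty$, and $(|B(x)|^2)_{x\in I_k}$ is
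uniformly integrable for each $k\in\Z$. Moreover, $q$ is c\`adl\`ag and
\begin{equation}\label{eq:qbound}
q*\U(x)\le C(1+t^{2d+1})\qquad\text{for }x\le t,\ t\ge1.
\end{equation}
\end{lemma}

\begin{proof}
For $y\ge0$, \eqref{eq:h} gives
\[
h(x-y)=\1_{\{x\ge0\}}Q(x-y)+K(x,y),\qquad K(x,y):=g(x-y)-\1_{\{0\le x<y\}}Q(x-y).
\]
By the binomial theorem, $Q*\xi(x)=\sum_{\lambda\in\partial\Lambda}\sum_lR_{\lambda,l}x^le^{\lambda x}$,
and the $R_{\lambda,l}$ with $l>d$ are almost surely constant. Hence $B(x)$ is the centered version
of
\[
e^{-\alpha x/2}\varphi(x)+e^{-\alpha x/2}\sum_{j=1}^NK(x,X_j).
\]
For $x\in I_k$, the second term is bounded in modulus by
\[
\Gamma_k:=C\sum_{j=1}^Ne^{-\alpha X_j/2}
\Big(\frac1{1+(k-X_j)^2}+\1_{\{0\le k<X_j\}}(1+X_j)^{k^*-1}\Big).
\]
As a sequence in $k\in\Z$, the expression in parentheses has $\ell^2$-norm at most
$C(1+X_j)^{k^*-1/2}$. The triangle inequality in $\ell^2$ thus gives $\sum_k\Gamma_k^2\le C\Xi^2$.
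Now $\|\E[|B|^2]\|<\infty$ follows from (A3) and (A5), and the uniform integrability follows from
(A3), (A6) and the compactness of $[k,k+1]$.

Together with \eqref{eq:A}, this shows that $\chi^2$ is locally uniformly integrable, so $q$ is
c\`adl\`ag. Finally, \eqref{eq:qbound} follows from $q\le2\E[|A|^2]+2\E[|B|^2]$, \eqref{eq:A} and
(R1).
\end{proof}

\begin{lemma}\label{lem:id}
For every $t\in\G$, almost surely, $\cZ_t^\varphi=H_\Lambda(t)+h(t)+\cZ_t^\chi$.
\end{lemma}

\begin{proof}
By \eqref{eq:tel1} with $f=h=m-P$,
\[
\sum_{|u|<n}\chi_u(t-S(u))=\sum_{|u|<n}\varphi_u(t-S(u))+\sum_{|u|=n}m(t-S(u))
-\sum_{|u|=n}P(t-S(u))-h(t).
\]
Let $n\to\infty$. The left-hand side tends to $\cZ_t^\chi$ in $L^2$, since $v(t)<\infty$ by
\eqref{eq:qbound}. The three sums on the right converge in $L^1$ to $\cZ_t^\varphi$, $0$ and
$H_\Lambda(t)$, by Section \ref{sec:mean}, \eqref{eq:mren} and \eqref{eq:Plimit}.
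\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

For $t\ge0$ we have $h(t)=Q(t)+r(t)$, so Lemma \ref{lem:id} reads
\begin{equation}\label{eq:final}
\cZ_t^\varphi-H(t)=\cZ_t^\chi+r(t).
\end{equation}
If $d=-1$, then $q=\E[|B|^2]$. Hence $\|q\|<\infty$ and $\sigma^2=\int q\,\dd\ell<\infty$.

(i) Suppose that $d=-1$ and $\sigma=0$. Being right-continuous, $q$ vanishes on $\G$. By
\eqref{eq:orth}, $\cZ_t^\chi=0$ almost surely for each $t$, and Lemma \ref{lem:id} gives the
assertion.

(ii) Here $\inf_{t\ge1}a_t>0$, so $r(t)=o(a_te^{\alpha t/2})$. In view of \eqref{eq:final}, it
suffices to verify conditions (a) and (b) of Proposition \ref{prop:clt} for
$b_t^2:=a_t^2e^{\alpha t}/\beta$.

\emph{Condition} (a). We have
\[
\frac{v(t-y)}{b_t^2}=e^{-\alpha y}\,\frac{\beta\,q*\U(t-y)}{a_t^2},
\]
so the required bound follows from \eqref{eq:qbound}. As $a_{t-y}/a_t\to1$, it remains to show that
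$q*\U(t)\sim a_t^2/\beta$. For $d=-1$ this is (R2). Let $d\ge0$. On $[0,\infty)$, the function
$\E[|A|^2]$ is a linear combination of terms $x^pe^{\ii\eta x}$ with $p\le2d$ and
$\eta=\Imag(\lambda-\lambda')$, where $\lambda,\lambda'\in\partial\Lambda$. The term with $p=2d$ and
$\eta=0$ has coefficient $\rho_d^2$. Lemma \ref{lem:osc} therefore gives
$\E[|A|^2]*\U(t)\sim a_t^2/\beta$, which tends to infinity. By Minkowski's inequality, Lemma
\ref{lem:AB} and (R1),
\[
\Big|\sqrt{q*\U(t)}-\sqrt{\E[|A|^2]*\U(t)}\Big|\le\sqrt{\E[|B|^2]*\U(t)}\le C.
\]
This proves (a).

\emph{Condition} (b). Since
$\chi_u(t-S(u))/b_t=\sqrt\beta\,a_t^{-1}e^{-\alpha S(u)/2}(A+B)_u(t-S(u))$, formula \eqref{eq:m21}
gives $L_t\le C(L_t^A+L_t^B)$, where
\[
L_t^\Psi:=a_t^{-2}\int\E\Big[|\Psi(t-y)|^2\min\big(1,a_t^{-1}e^{-\alpha y/2}|\Psi(t-y)|\big)\Big]
\,\U(\dd y).
\]
By (R1),
\[
L_t^B\le C\sum_{k\in\Z}\sup_{x\in I_k}
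\E\Big[|B(x)|^2\min\big(1,Ce^{\alpha(x-t)/2}|B(x)|\big)\Big].
\]
Each summand tends to $0$ by uniform integrability and is at most $\sup_{I_k}\E[|B|^2]$, which is
summable in $k$. Hence $L_t^B\to0$. If $d=-1$, then $L_t^A=0$. Otherwise, \eqref{eq:A} and
$\U([0,t])\le Ct$ yield
\[
L_t^A\le C\,\E\big[R^2\min(1,Ct^{-1/2}R)\big]\to0.
\]
This proves (b), and with it the theorem.\qed

\section{Discussion and open problems}\label{sec:disc}

Roots on the critical line enter only through the explicit term $A$, and Proposition \ref{prop:clt}
treats all normalizations alike. The proof also gives the second moment exactly: by
\eqref{eq:final} and \eqref{eq:orth}, for $t\ge0$,
\[
\E\big[(\cZ_t^\varphi-H(t))^2\big]=e^{\alpha t}\,q*\U(t)+r(t)^2.
\]

Two further results of \cite{IKM} are separate from Theorem \ref{thm:main} and are not reproved here.
They are the sufficient conditions for the hypothesis \eqref{eq:mean} and the almost sure convergence
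of the martingales $W_s^{(j)}(\lambda)$. Convergence in $L^2$ identifies the same limits and is all
that the theorem requires.

The estimate \eqref{eq:swap} holds for every $t\ge1$ and every $n$, which suggests the following
question.

\begin{oproblem}
Under higher moment assumptions, can \eqref{eq:swap} be used to obtain sharp rates of convergence in
Theorem \ref{thm:main}?
\end{oproblem}

\appendix
\section{An auxiliary result}

The following fact is also observed in \cite{IKM}, with a different proof.

\begin{lemma}\label{lem:real}
The functions $P$ and $Q$ in \eqref{eq:mean} are real-valued on $\G$.
\end{lemma}

\begin{proof}
Write $T:=\Imag P+\Imag Q$ as a finite sum $\sum_zT_z(t)e^{zt}$ with polynomials $T_z$ and distinct
exponents $z$, taken modulo $2\pi\ii$ in the lattice case. The terms with $\Real z>\alpha/2$ add up
to $\Imag P$. The others have $\Real z=\alpha/2$ and add up to $\Imag Q$. So it suffices to show that
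all $T_z$ vanish.

If not, let $\gamma\ge\alpha/2$ be the largest real part of an exponent with $T_z\ne0$, and let $l$
be the largest degree of a $T_z$ with $\Real z=\gamma$. Then $T(t)=t^le^{\gamma t}(f(t)+o(1))$, where
$f(t)=\sum_\eta c_\eta e^{\ii\eta t}$ has distinct frequencies and some nonzero coefficient. Since
$t^{-1}\int_{[0,t]}|f|^2\,\dd\ell\to\sum_\eta|c_\eta|^2>0$, the function $f$ does not tend to $0$
along $\G$. But $m$ is real, so $T(t)=-\Imag r(t)=o(e^{\alpha t/2})$ as $t\to\infty$, a
contradiction.
\end{proof}

\end{document}
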